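# Universality of the amplitude shift in two-pulse collisions beyond the weak-collision and fast-collision limits

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the amplitude shift in two-pulse collisions in linear optical waveguides with cubic loss and in linear diffusion-advection systems with quadratic loss. Earlier work obtained a shape-independent shift as the leading term of a formal expansion for weak, fast collisions. We replace the expansion by an exact balance relation and bound its remainders. When the loss acts only between the pulses, the shift is universal to all orders in the collision strength. It is given by the Frantz–Nodvik function of the two energies or masses. In waveguides we prove this for fast collisions, including collisions of square pulses. In diffusion-advection systems the relative error is bounded independently of the masses, widths, and shapes. It vanishes for distant initial pulses at every velocity and reaction rate, so the fast-collision assumption is unnecessary. When single-pulse loss is also present, we prove the known formula with explicit error bounds and calculate its next term. This term is universal for symmetric pulses and depends on the shape for skewed ones.

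## I. INTRODUCTION

Solitons survive collisions, and a weak perturbation changes their parameters according to simple rules. For example, a fast collision of two nonlinear Schrödinger solitons under weak cubic loss lowers each amplitude by an amount proportional to the loss coefficient and inversely proportional to the relative velocity [1]. Peleg, Nguyen, and Huynh found the same rule for Gaussian pulses in weakly perturbed linear systems, although such pulses spread [2].

Nguyen, Huynh, and Peleg then argued that the rule is universal: the pulse shapes enter only through the total energy or mass [3]. They supported this by simulations with hyperbolic secant, generalized Cauchy-Lorentz, and square pulses. The method has since been extended to higher-order loss [4] and to two and three dimensions [5–7]. References [6,7] include setups in which only inter-pulse loss acts, as in nondegenerate two-photon absorption or the reaction $A+B\to AB$.

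The formulas of Refs. [2–7] are leading terms of formal expansions in the loss coefficient and the inverse velocity. They have no error bounds, and they leave open whether universality survives at higher orders or in slow collisions. Rigorous studies of related systems [8,9] address a different question, the long-time behavior of small solutions.

More is known when dispersion, diffusion, and single-pulse loss are all absent. The remaining transport equations are those of a saturable absorber, and they are solvable by the methods of Frantz and Nodvik [10] and Hasimoto [11]. Two pulses of energies $M_1$ and $M_2$ each lose

$$
F(M_1,M_2)=-\frac1\kappa\ln\left[1-(1-e^{-\kappa M_1})(1-e^{-\kappa M_2})\right], \tag{1}
$$

where $\kappa$ is the inter-pulse loss rate divided by the relative velocity. The formula of Ref. [3] corresponds to the first Taylor term, $\kappa M_1M_2$.

Equation (1) is therefore classical. The contribution of this paper is an exact relation between $F$ and the loss in the full dispersive or diffusive problem, together with bounds on the difference. The tool is a nonlinear functional built from the transport solution. Its quadratic part is an interaction functional of the type used by Glimm and by Planchon and Vega [12]. We obtain three results.

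1. **Waveguides.** Equation (13) bounds the error of Eq. (1) in terms of the initial data. It proves the formula of Ref. [3], and it extends universality to arbitrary collision strength when single-pulse loss is absent.
2. **Diffusion-advection systems.** Equations (27) and (28) give bounds that require neither a weak nor a fast collision.
3. **The next order in the models of Ref. [3].** Equations (18) and (29) give the first correction to the shift and identify where shape dependence enters.

Section II treats waveguides, Sec. III treats diffusion-advection systems, and Sec. IV summarizes. Appendix A bounds the pulse gradients and tails. Appendix B covers nonsmooth pulses and beams.

## II. COLLISIONS IN LINEAR OPTICAL WAVEGUIDES

### A. Propagation model and initial pulse shapes

We consider

$$
\begin{aligned}
i\partial_z\psi_1-s\,\partial_t^2\psi_1&=-i\left(\epsilon_1+\epsilon_s|\psi_1|^2+\epsilon_c|\psi_2|^2\right)\psi_1,\\
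i\partial_z\psi_2+id\,\partial_t\psi_2-s\,\partial_t^2\psi_2&=-i\left(\epsilon_1+\epsilon_s|\psi_2|^2+\epsilon_c|\psi_1|^2\right)\psi_2 .
\end{aligned} \tag{2}
$$

Here $z$ is distance, $t$ is time, $s=\pm1$ is the sign of the dispersion, and $d$ is the group velocity coefficient. By reflection we may take $d>0$. The coefficients $\epsilon_1\ge0$, $\epsilon_s\ge0$, and $\epsilon_c>0$ describe linear, intra-pulse, and inter-pulse loss. None is assumed small. The model of Ref. [3] has $\epsilon_s=\epsilon_3$ and $\epsilon_c=2\epsilon_3$.

Primes on functions denote $\partial_t$, and $\|\cdot\|$ is the $L^2$ norm. Cubic Schrödinger systems on the line are locally well posed in $L^2$, on an interval that depends only on the $L^2$ norm. Regularity and continuous dependence persist in $H^1$ and $H^2$ [13]. The energies in Eq. (2) do not increase, so its solutions are global. We calculate with smooth solutions and extend the results to $H^1$ by continuity.

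The initial fields are

$$
\psi_1(t,0)=f_1(t),\qquad \psi_2(t,0)=f_2(t+L).
$$

The pulses cross at $z_c=L/d$, and we follow them to $z_f=2z_c$. Until Sec. II D, the $f_j$ are arbitrary nonzero functions in $H^1$. We use

$$
M_j=\|f_j\|^2,\quad K_0=\|f_1'\|^2+\|f_2'\|^2,\quad a=\max_j\|f_j\|_\infty,\quad \tau_j=\int_{|t|>L/4}|f_j|^2dt .
$$

With $\rho_j=|\psi_j|^2$ and $\kappa=2\epsilon_c/d$, Eq. (2) gives

$$
\begin{aligned}
\partial_z\rho_1+J_1'&=-\kappa d\,\rho_1\rho_2-q_1,\\
\partial_z\rho_2+d\,\rho_2'+J_2'&=-\kappa d\,\rho_1\rho_2-q_2,
\end{aligned} \tag{3}
$$

where $J_j=-2s\,\mathrm{Im}(\psi_j^*\psi_j')$ and $q_j=2\epsilon_1\rho_j+2\epsilon_s\rho_j^2$. The inter-pulse term removes the same energy from each pulse:

$$
D=\kappa d\int_0^{z_f}dz\int dt\,\rho_1\rho_2 . \tag{4}
$$

As in Appendix A of Ref. [3], we convert this energy into an amplitude jump at $z_c$:

$$
\left[1+\Delta A_1^{(c)}/A_1(z_c^-)\right]^2=1-D/M_1^c . \tag{5}
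$$

Here $M_j^c$ is the energy at $z_c$ of pulse $j$ propagating alone. In this notation, the result of Ref. [3] is $D\simeq\kappa M_1^cM_2^c$.

### B. Calculation of the collision-induced amplitude shift

For any nonnegative $\rho_1,\rho_2$ with finite integrals $m_1,m_2$, define

$$
w(t)=\exp\left[\kappa\int_{-\infty}^t(\rho_1-\rho_2)\right],\quad Z=1+\kappa\int\rho_1w,\quad R[\rho_1,\rho_2]=m_1-\frac{\ln Z}{\kappa}. \tag{6}
$$

The functional $R$ will turn out to be the energy still to be absorbed if dispersion and single-pulse loss were switched off. We also define

$$
g=\frac wZ,\quad R_1=\kappa\int_{-\infty}^tg\rho_2,\quad R_2=\kappa\int_t^\infty g\rho_1,\quad Q=\iint_{y<x}\rho_1(x)\rho_2(y)\,dx\,dy .
$$

Since $g'=\kappa g(\rho_1-\rho_2)$, the sum $g+R_1+R_2$ is constant. Its value at $-\infty$ is $1/Z+(Z-1)/Z$. Therefore

$$
g+R_1+R_2=1,\qquad 0\le g,\,R_1,\,R_2\le1 . \tag{7}
$$

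Varying Eq. (6) gives $\delta Z/\delta\rho_1=\kappa Z(g+R_2)$ and $\delta Z/\delta\rho_2=-\kappa ZR_2$. By Eq. (7),

$$
\delta R/\delta\rho_j=R_j . \tag{8}
$$

In particular, $R$ is Lipschitz continuous in $L^1$.

We need two bounds on $R$. First, $R[0,\rho_2]=0$, and the derivative of $R[\theta\rho_1,\rho_2]$ with respect to $\theta$ lies between $0$ and $\kappa Q$.

Second, take smooth densities of compact support and translate $\rho_2$ to the left by $h$. By Eq. (8) and an integration by parts,

$$
\frac{dR}{dh}=\kappa\int g\,\rho_1(t)\rho_2(t+h)\,dt .
$$

The integral of this expression over $h>0$ lies between $0$ and $\kappa(m_1m_2-Q)$. Once $\rho_2$ is entirely to the left of $\rho_1$, we have $Z=1+e^{-\kappa m_2}(e^{\kappa m_1}-1)$, and hence $R=F(m_1,m_2)$. By continuity, all integrable densities satisfy

$$
0\le R\le\kappa Q,\qquad 0\le F(m_1,m_2)-R\le\kappa(m_1m_2-Q). \tag{9}
$$

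We now evaluate $R$ on a solution. Equations (3) and (8) give

$$
\frac{dR}{dz}=\int\left[R_1'J_1+R_2'(d\,\rho_2+J_2)-\kappa d(R_1+R_2)\rho_1\rho_2-R_1q_1-R_2q_2\right]dt .
$$

Substitute $R_1'=\kappa g\rho_2$ and $R_2'=-\kappa g\rho_1$. The terms containing $d$ add up to $-\kappa d(g+R_1+R_2)\rho_1\rho_2$, which is $-\kappa d\,\rho_1\rho_2$ by Eq. (7). Integration over $z$ yields the exact balance

$$
F(M_1,M_2)-D=B+S+E, \tag{10}
$$

where

$$
\begin{aligned}
B&=F(M_1,M_2)-R(0)+R(z_f),\\
S&=\iint(R_1q_1+R_2q_2)\,dt\,dz,\\
E&=\kappa\iint g\,(\rho_1J_2-\rho_2J_1)\,dt\,dz .
\end{aligned} \tag{11}
$$

These terms account for incomplete crossing, single-pulse loss, and dispersion, respectively.

To estimate them, let $K_j=\|\psi_j'\|^2$. Appendix A shows that $K_1+K_2\le K_*$ on $[0,z_f]$, where

$$
K_*=\begin{cases}K_0, & \text{if } \epsilon_c\le3\epsilon_s,\\[2pt] K_0\,e^{8\kappa La^2}, & \text{otherwise, provided } K_*\sqrt{2L/d}<a^2 .\end{cases} \tag{12}
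$$

We also have $\|\rho_j\|_\infty\le\sqrt{M_jK_j}$, $\int|J_j|\le2\sqrt{M_jK_j}$, and $R_j\le\kappa M_{3-j}$. With $M=\max_jM_j$, it follows that

$$
|E|\le2\kappa z_fK_*\sqrt{M_1M_2},\qquad 0\le S\le4\kappa z_fM_1M_2\left(\epsilon_1+\epsilon_s\sqrt{MK_*}\right).
$$

A pair of points contributes to $M_1M_2-Q(0)$ or to $Q(z_f)$ only if one of them is at least $L/2$ from the center of its pulse. The energy of pulse $j$ in that region is at most $\tau_j$ at $z=0$. By Appendix A, it is at most $2\tau_j+512K_*/d^2$ at $z_f$. Equation (9) then bounds $B$, and we arrive at the first main result:

$$
\boxed{\;\frac{|D-F(M_1,M_2)|}{\kappa M_1M_2}\le\frac{4L}{d}\left[\frac{K_*}{\sqrt{M_1M_2}}+2\epsilon_1+2\epsilon_s\sqrt{MK_*}\right]+\sum_{j=1}^2\frac{3\tau_j+512K_*/d^2}{M_j}.\;} \tag{13}
$$

The model of Ref. [3] falls under the first case of Eq. (12). For that model, Eq. (13) holds with $K_*=K_0$ for all values of $\epsilon_1$, $\epsilon_3$, $d$, and $L$. At fixed loss coefficients, the right-hand side tends to zero when $L\to\infty$ and $L/d\to0$. In the same limit $F/(\kappa M_1M_2)\to1$ and $M_j^c\to M_j$. This proves the formula of Ref. [3] for all $H^1$ pulses, with no assumption on the decay rate of the tails.

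Now let $\epsilon_1=\epsilon_s=0$ and keep $\kappa$ fixed at any value. The proviso in Eq. (12) holds for large $d$. Letting $d\to\infty$ and then $L\to\infty$, we obtain

$$
\frac{\Delta A_1^{(c)}}{A_1(0)}\longrightarrow\left\{\frac{\ln\left[1+e^{-\kappa M_2}(e^{\kappa M_1}-1)\right]}{\kappa M_1}\right\}^{1/2}-1 . \tag{14}
$$

The shift is thus universal even when the collision absorbs most of a pulse. If $\tau_j=0$, the limit in $L$ is unnecessary and the error is $O(1/d)$.

### C. The next order in the presence of single-pulse loss

We fix $\epsilon_1$, $\epsilon_s=\epsilon_3$, and $\epsilon_c=2\epsilon_3$, so that $\kappa=4\epsilon_3/d$. Let $f_j\in H^2$, and let $n_j=|f_j|^2$ have a finite first moment. We center the pulses so that $\int t\,n_j\,dt=0$, and take the limit

$$
d\to\infty,\qquad L\to\infty,\qquad L^3/d\to0,\qquad d\,\tau_j\to0 . \tag{15}
$$

For the hyperbolic secant and generalized Cauchy-Lorentz pulses of Ref. [3], the choice $L=d^{1/4}$ satisfies these conditions.

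Let $J_j^0$ and $q_j^0$ be the values of $J_j$ and $q_j$ for the field $f_j$. We define a mean dispersive velocity and a measure of skewness by

$$
c_j=\frac1{M_j}\int J_j^0\,dt,\qquad \sigma_j=\frac1{M_j}\int t\,n_j^2\,dt .
$$

The estimate of Sec. II B gives $B=\kappa\,o(1/d)$, and Eq. (7) gives $g=1+O(1/d)$. Dispersion changes $f_j\in H^2$ by $O(\sqrt z)$ in $H^1$. The loss terms are bounded in $H^1$ by Eq. (12). By Duhamel's formula, $\psi_j$ therefore differs from the rigidly translated initial pulse by $O(\sqrt z)$ in $H^1$.

We may consequently set $g=1$ and use rigid pulses in $S/\kappa$ and $E/\kappa$. The error is $O(z_f^{3/2}+z_f/d)=o(1/d)$. For $E$, the integration over $z$ gives

$$
\frac E\kappa=\frac1d\iint_{|x-y|<L}\left[n_1(x)J_2^0(y)-J_1^0(x)n_2(y)\right]dx\,dy+o(1/d)=\frac{M_1M_2(c_2-c_1)}d+o(1/d). \tag{16}
$$

In $S/\kappa$, the weight $q_1^0(x)n_2(y)+n_1(x)q_2^0(y)$ is multiplied by the length of the set $\{z\in[0,z_f]:y-L+d\,z<x\}$. This length equals $(L+x-y)/d$ for $|x-y|\le L$. Otherwise it differs from that value by at most $|x-y|/d$. Dominated convergence yields

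$$
\frac S\kappa=z_c\left(M_2\!\int\! q_1^0+M_1\!\int\! q_2^0\right)+\frac{2\epsilon_3M_1M_2(\sigma_1-\sigma_2)}d+o(1/d). \tag{17}
$$

Since $M_j^c=M_j-z_c\int q_j^0+O(z_c^{3/2})$, the first term in Eq. (17) equals $M_1M_2-M_1^cM_2^c+o(1/d)$. In addition, $F=\kappa M_1M_2[1-\kappa(M_1+M_2)/2+O(\kappa^2)]$. Equation (10) becomes

$$
D=\kappa M_1^cM_2^c\left[1-\frac{2\epsilon_3(M_1+M_2+\sigma_1-\sigma_2)+c_2-c_1}{d}+o(1/d)\right].
$$

Expanding the square root in Eq. (5), we find

$$
\boxed{\;\Delta A_1^{(c)}=-\frac{2\epsilon_3A_1(z_c^-)M_2^c}{d}\left[1-\frac{\epsilon_3(2M_1+M_2)+2\epsilon_3(\sigma_1-\sigma_2)+c_2-c_1}{d}+o(1/d)\right].\;} \tag{18}
$$

The prefactor is the result of Ref. [3]. For even $f_j$ we have $c_j=\sigma_j=0$, so the correction is universal as well.

For skewed pulses it is not. Reflecting a real $f_1$ leaves its single-pulse energy unchanged at every distance, but it reverses $\sigma_1$. With intra-pulse loss, the energies at the crossing of the centroids therefore determine the shift of general pulses only to leading order.

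### D. Nonsmooth pulses and beams

Square pulses are not in $H^1$. Suppose instead that the $f_j\in L^2$ have bounded variation, and that $\epsilon_s\le\epsilon_c$, $\kappa\le\kappa_0$, and $d\ge1$. Appendix B shows that

$$
\frac{|D-F(M_1,M_2)|}{\kappa M_1M_2}\le\frac{C}{d^{1/4}}+\frac{8L(\epsilon_1+\epsilon_sa^2)}d+\sum_{j=1}^2\frac{2\tau_j}{M_j}, \tag{19}
$$

where $C$ depends only on $f_j$, $L$, and $\kappa_0$. Both the formula of Ref. [3] and Eq. (14) thus hold for square pulses.

The all-orders law also extends to beams. Add one or two transverse coordinates $\mathbf r$ to Eq. (2), with fixed real diffraction coefficients, and set $\epsilon_1=\epsilon_s=0$, as in Ref. [6]. Let $f_j\in H^4$ vanish for $|t|>L/4$, and let $\mu_j(\mathbf r)=\int|f_j|^2dt$. For $\kappa\le\kappa_0$ and $d\to\infty$, Appendix B gives

$$
D=\int F\big(\mu_1(\mathbf r),\mu_2(\mathbf r)\big)\,d\mathbf r+O(\kappa/d). \tag{20}
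$$

The first Taylor term is the transverse overlap integral found in Refs. [5,6].

## III. COLLISIONS IN LINEAR DIFFUSION-ADVECTION SYSTEMS

### A. Evolution model and initial pulse shapes

The concentrations obey

$$
\begin{aligned}
\partial_tu_1&=\partial_x^2u_1-q_1-ku_1u_2,\\
\partial_tu_2&=\partial_x^2u_2-v\,\partial_xu_2-q_2-ku_1u_2,
\end{aligned}\qquad q_j=\varepsilon_1u_j+\varepsilon_su_j^2, \tag{21}
$$

with $v,k>0$ and $\varepsilon_1,\varepsilon_s\ge0$. The model of Ref. [3] has $\varepsilon_s=\varepsilon_2$ and $k=2\varepsilon_2$. Primes now denote $\partial_x$.

The initial concentrations are arbitrary nonnegative functions, bounded by $U$, with finite masses $M_j>0$. The solution is smooth for $t>0$ and continuous in $L^1$. By the maximum principle, each $u_j$ lies between zero and the solution of the corresponding lossless equation. In particular, $u_j\le U$. We define

$$
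\kappa=\frac kv,\qquad \eta=\frac{kU}{v^2},\qquad D=k\int_0^{t_f}dt\int dx\,u_1u_2 .
$$

The initial overlap and the mean initial separation are

$$
\Omega=\iint_{y>x}u_1(x,0)u_2(y,0)\,dx\,dy,\qquad L_+=\frac{1}{M_1M_2}\iint_{y<x}(x-y)\,u_1(x,0)u_2(y,0)\,dx\,dy .
$$

The amplitude shift is $\Delta A_1^{(c)}=-A_1(t_c^-)D/M_1^c$, where $M_j^c$ is the single-pulse mass at the crossing time $t_c$.

### B. Calculation of the collision-induced amplitude shift

Equation (10) applies with $J_j=-u_j'$, but its remainder then contains gradients. We remove them by smoothing pulse 1 over the length $\ell=2/v$. For any function $h$, let

$$
\bar h(x)=\int_0^\infty e^{-\xi}\,h(x-\ell\xi)\,d\xi,\qquad\text{so that}\qquad \bar h+\ell\,\bar h'=h . \tag{22}
$$

This operation conserves mass, commutes with derivatives, and moves mass only to the right. From now on $R$, $R_j$, $g$, and $Q$ are evaluated on the pair $(\bar u_1,u_2)$.

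By Eq. (8), diffusion and advection contribute to $dR/dt$ the amount

$$
\begin{aligned}
\int\left[R_1\bar u_1''+R_2(u_2''-vu_2')\right]
&=\kappa\int g\left(\bar u_1u_2'-u_2\bar u_1'-v\,\bar u_1u_2\right)\\
&=-\kappa\int g\,u_2\left(2\bar u_1'+v\bar u_1\right)-\kappa\int g'\,\bar u_1u_2\\
&=-k\int g\,u_1u_2-\kappa^2\int g\,(\bar u_1-u_2)\,\bar u_1u_2 .
\end{aligned}
$$

The last step uses Eq. (22) and is the reason for the choice of $\ell$.

The inter-pulse loss contributes $-k\int(R_1\overline{u_1u_2}+R_2u_1u_2)$. This equals $-k\int(R_1+R_2+\Gamma)u_1u_2$, where

$$
\Gamma(x)=\int_0^\infty e^{-\xi}\left[R_1(x+\ell\xi)-R_1(x)\right]d\xi .
$$

Adding the contributions and using Eq. (7), we recover Eq. (10), now with

$$
\begin{aligned}
B&=F(M_1,M_2)-R(0)+R(t_f),\qquad S=\iint(R_1\bar q_1+R_2q_2)\,dx\,dt,\\
E&=\iint\left[k\,\Gamma u_1u_2+\kappa^2g\,(\bar u_1-u_2)\,\bar u_1u_2\right]dx\,dt .
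\end{aligned} \tag{23}
$$

We first bound $E$. Since $0\le R_1'\le\kappa U$, we have $0\le\Gamma\le\kappa U\ell=2\eta$. The second term of $E$ is at most $\eta\bar D$ in absolute value, where $\bar D=k\iint\bar u_1u_2\,dx\,dt$.

To compare $\bar D$ with $D$, let $\varphi(r)=(r/2)e^{-r/\ell}$ for $r>0$ and $\varphi(r)=0$ otherwise. Then

$$
0\le\varphi\le1/v,\qquad 2\varphi''+v\varphi'=\delta(r)-\ell^{-1}e^{-r/\ell}\,\mathbf 1_{r>0}.
$$

The loss terms can only decrease an integral with a nonnegative weight. Hence

$$
\frac d{dt}\iint\varphi(y-x)\,u_1(x)u_2(y)\,dx\,dy\le\int u_1u_2-\int\bar u_1u_2 .
$$

The double integral is nonnegative, and initially it is at most $\Omega/v$. It follows that $\bar D\le D+\kappa\Omega$, so that

$$
-\eta(D+\kappa\Omega)\le E\le3\eta D+\eta\kappa\Omega . \tag{24}
$$

Next we bound $B$ and $S$. Smoothing does not increase the initial overlap. Equation (9) and the inequality $q_j\le(\varepsilon_1+\varepsilon_sU)u_j$ therefore give

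$$
0\le B\le\kappa\Omega+\kappa Q(t_f),\qquad 0\le S\le2\kappa(\varepsilon_1+\varepsilon_sU)\int_0^{t_f}Q\,dt . \tag{25}
$$

Let $W_t$ be a standard Brownian motion and $X$ an independent exponential variable of mean one. Comparison with the lossless solutions yields

$$
Q(t)\le\iint u_1(x,0)\,u_2(y,0)\,\Pr\left(y-x-\ell X+vt+2W_t<0\right)dx\,dy . \tag{26}
$$

Thus $Q(t)\to0$ as $t\to\infty$.

The expected time that $r+vt+2W_t$ spends below zero solves $2T''+vT'=-\mathbf 1_{r<0}$. It is $T=|r|/v+2/v^2$ for $r<0$ and $T=(2/v^2)e^{-r/\ell}$ for $r>0$. Consequently,

$$
\int_0^\infty Q\,dt\le M_1M_2\left(L_+/v+4/v^2\right).
$$

Letting $t_f\to\infty$, we obtain the second main result:

$$
\boxed{\;(1-\eta)D-\eta\kappa\Omega\le F(M_1,M_2)\le(1+3\eta)D+(1+\eta)\kappa\Omega+2\kappa M_1M_2(\varepsilon_1+\varepsilon_sU)\left(\frac{L_+}v+\frac4{v^2}\right).\;} \tag{27}
$$

No parameter has been assumed small. If $\varepsilon_1=\varepsilon_s=0$, the last term is absent, even when $L_+$ is infinite.

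### C. Consequences for different collision regimes and pulse shapes

*Slow collisions.* Consider the model of Ref. [3] with $\Omega=0$ and $L_+<\infty$, at any fixed $v>0$. Equation (27) gives $D=\kappa M_1M_2[1+O(\varepsilon_1+\varepsilon_2)]$ as the loss coefficients tend to zero. The leading-order formula thus holds even if the pulses spread to many times their initial width $W_0$ while crossing. The condition $W_0v\gg1$ of Ref. [3] is not needed.

*Strong collisions.* Let $\varepsilon_1=\varepsilon_s=0$, $\Omega=0$, and $\eta<1$. Then

$$
\boxed{\;\frac{F(M_1,M_2)}{(1+3\eta)M_1}\le-\frac{\Delta A_1^{(c)}}{A_1(0)}\le\frac{F(M_1,M_2)}{(1-\eta)M_1}.\;} \tag{28}
$$

The relative error is controlled by $\eta=kU/v^2$ alone. The masses and widths are unrestricted, and either pulse may be discontinuous or may be a whole pulse sequence.

For example, take $k=U=1$, $v=10$, and $M_1=M_2=20$. Equation (28) gives $13.3<D<14.0$ for all shapes. The leading-order formula gives $40$, which exceeds the mass of either pulse.

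*Distant pulses.* Let $\varepsilon_1=\varepsilon_s=0$, fix any $k$ and $v$, and take $u_1(x,0)=f_1(x)$ and $u_2(x,0)=f_2(x+L)$. Fix a time $t_0$. By comparison with the lossless solutions, both the mass absorbed before $t_0$ and the overlap at $t_0$ vanish as $L\to\infty$. Moreover, $u_j(x,t_0)\le M_j/\sqrt{4\pi t_0}$.

We apply Eq. (27) starting from $t_0$, let $L\to\infty$, and then let $t_0\to\infty$. The result is

$$
\lim_{L\to\infty}D=F(M_1,M_2).
$$

For pulses arriving from far apart, Eq. (1) is therefore exact for every shape, velocity, and reaction rate.

*The next order in the model of Ref. [3].* Let the $f_j$ have bounded variation, finite first moments, and centroids at zero. Set $t_f=2L/v$ and $\tau_j=\int_{|x|>L/4}f_j\,dx$, and take the limit (15) with $v$ in place of $d$.

Equation (24) gives $E=\kappa\,O(v^{-2})$. Chebyshev's inequality in Eq. (26) gives $Q(t_f)=O(\tau_1+\tau_2+1/(vL))$, so $B=\kappa\,o(1/v)$.

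The pulses differ from rigid translates by $O(\sqrt t)$ in $L^1$. Smoothing changes a function of bounded variation by $O(1/v)$ in $L^1$. The calculation leading to Eq. (17) therefore applies, with $n_j=f_j$ and with $\varepsilon_2$ in place of $2\epsilon_3$. We find

$$
\Delta A_1^{(c)}=-\frac{2\varepsilon_2A_1(t_c^-)M_2^c}{v}\left[1-\frac{\varepsilon_2(M_1+M_2+\sigma_1-\sigma_2)}{v}+o(1/v)\right], \tag{29}
$$

where $\sigma_j=M_j^{-1}\int xf_j^2\,dx$.

If $f_j''$ is integrable, the distortion is $O(t)$, and $L^2/v\to0$ can replace $L^3/v\to0$. Equation (29) thus covers all three shapes of Ref. [3]. One may take $L=v^{1/4}$ for hyperbolic secant and square pulses, and $L=v^{2/5}$ for generalized Cauchy-Lorentz pulses.

In the simulations of Ref. [3], $\varepsilon_2=0.01$, and the hyperbolic secant, Cauchy-Lorentz, and square pulses have masses $4\pi$, $2^{5/4}\pi$, and $4$. At $v=2$, the correction in Eq. (29) is 12.6%, 7.5%, and 4.0%, respectively. The error bounds reported there for $2\le|v|<10$ are 13.3%, 8.9%, and 5.3%. This comparison is only indicative, because $v=2$ is not asymptotically large and Ref. [3] extracts the shift by an approximate procedure.

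## IV. CONCLUSIONS

We derived an exact balance for the energy or mass absorbed in a two-pulse collision. It turns the universal amplitude shift of Ref. [3] into a proved statement with error bounds, and it shows how far universality extends.

With inter-pulse loss alone, universality holds at every collision strength, and the Frantz–Nodvik function replaces the product of the energies or masses. In diffusion-advection systems the collision need not be fast, and the law is exact for distant initial pulses. With single-pulse nonlinear loss, the next term remains universal for symmetric pulses but depends on the skewness in general.

Three limitations remain. We have no closed formula for strong collisions with equally strong intra-pulse loss. The optical bounds are useful only for fast collisions. For $\epsilon_c>3\epsilon_s$, their constants also grow exponentially with $\kappa La^2$, unlike those in Eq. (28).

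## APPENDIX A: BOUNDS ON THE GRADIENTS AND THE TAILS

Gradient estimates of the following type are known for a single dissipative Schrödinger equation [14]. Let $K=K_1+K_2$. Differentiating Eq. (2) gives $dK/dz=-2\epsilon_1K-2\int b\,dt$, where

$$
b=\epsilon_s\sum_j\left[\rho_j|\psi_j'|^2+\tfrac12(\rho_j')^2\right]+\epsilon_c\left[\rho_2|\psi_1'|^2+\rho_1|\psi_2'|^2+\rho_1'\rho_2'\right].
$$

We use $|\rho_j'|\le2|\psi_j||\psi_j'|$. The sum multiplying $\epsilon_s$ is at least $\frac34\sum_j(\rho_j')^2\ge\frac32|\rho_1'\rho_2'|$. The bracket multiplying $\epsilon_c$ is at least $-\frac12|\rho_1'\rho_2'|$. Hence

$$
\frac{dK}{dz}\le(\epsilon_c-3\epsilon_s)\int|\rho_1'\rho_2'|\,dt . \tag{A1}
$$

This proves the first case of Eq. (12).

For the second case, consider the largest interval $[0,z_1]\subset[0,z_f]$ on which both $|\psi_j|\le2a$. There, Eq. (A1) gives $dK/dz\le8\epsilon_ca^2K$, so $K\le K_*$.

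Let $p_j=\max(|\psi_j|-a,0)$, which vanishes at $z=0$. The derivative of $p_j^2$ with respect to $\rho_j$ is $\max(1-a/|\psi_j|,0)\ge0$. Write $\psi_j=re^{i\theta}$ where $r>a$. Equation (3) then gives

$$
\frac d{dz}\|p_j\|^2\le\int_{r>a}\frac{a\,r'J_j}{r^2}\,dt\le\int_{r>a}2|r'|\,|r\theta'|\,dt\le K_* .
$$

Therefore $\|p_j\|_\infty^2\le\|p_j\|\,\|p_j'\|\le K_*\sqrt{z_f}<a^2$. The inequality $|\psi_j|<2a$ is strict at $z_1$, so continuity forces $z_1=z_f$.

To bound the tails, let $\chi$ move with the center of pulse $j$. Let it vanish within $L/4$ of the center, equal one beyond $L/2$, and be linear in between. Equation (3) gives

$$
\frac d{dz}\|\chi\psi_j\|^2\le2\int\chi\,|\chi'|\,|J_j|\,dt\le\frac{16}L\sqrt{K_*}\,\|\chi\psi_j\| .
$$

Thus $\|\chi\psi_j(z_f)\|\le\sqrt{\tau_j}+16\sqrt{K_*}/d$. Squaring gives the bound used in Eq. (13).

## APPENDIX B: DERIVATION OF EQS. (19) AND (20)

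We use a standard energy comparison with a bounded approximate solution. In terms of $\zeta=z\,d\in[0,2L]$, Eq. (2) reads

$$
\partial_\zeta\psi=\mathcal A\psi-is\,d^{-1}\psi''-\kappa N(\psi),\qquad N_j=\tfrac12\left(|\psi_{3-j}|^2+\frac{\epsilon_s}{\epsilon_c}|\psi_j|^2\right)\psi_j, \tag{B1}
$$

where $\mathcal A\psi=-(0,\psi_2')-(\epsilon_1/d)\psi$. Below, $C$ denotes constants that depend only on $f_j$, $L$, and $\kappa_0$.

*The dispersionless solution.* Let $\phi$ solve Eq. (B1) without the dispersion term, with the same initial data. Let $D_0$ be its absorbed energy. The moduli $|\phi_j|$ do not increase along characteristics, so $|\phi_j|\le a$.

Equation (10) holds for $\phi$ with $E=0$, by approximation with smooth data. The estimates of Sec. II B show that $|D_0-F|/(\kappa M_1M_2)$ is bounded by the last two terms of Eq. (19). It remains to prove that $|D-D_0|\le C\kappa d^{-1/4}$.

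*The approximate solution.* Bounded variation implies $\|f_j(\cdot+h)-f_j\|\le C|h|^{1/2}$. By Gronwall's inequality, $\phi$ and $N(\phi)$ satisfy the same bound. By Duhamel's formula, $\Xi=\phi-e^{\zeta\mathcal A}\psi(0)$ satisfies it with an extra factor $\kappa$.

Let $P=\exp(-is\zeta d^{-1}\partial_t^2)$. The primitive of its kernel is a bounded Fresnel integral, so $\|Pf_j\|_\infty\le C$. Since $|\hat f_j(\omega)|\le C/|\omega|$, Plancherel's theorem gives $\|Pf_j-f_j\|\le Cd^{-1/4}$.

Take a smooth, compactly supported mollifier $m$ of width $d^{-1/2}$, and set

$$
\Phi=Pe^{\zeta\mathcal A}\psi(0)+m*\Xi .
$$

Then $\Phi(0)=\psi(0)$, $\|\Phi\|_\infty\le C$, and $\|\Phi-\phi\|\le Cd^{-1/4}$. The function $\Phi$ satisfies Eq. (B1) up to the residual

$$
\mathcal R=is\,d^{-1}\,m''*\Xi+\kappa\left[N(\Phi)-m*N(\phi)\right].
$$

Using $\int m''=0$ and the translation bounds, we obtain $\|\mathcal R\|\le C\kappa d^{-1/4}$.

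*The error.* Let $e=\psi-\Phi$, and consider $\mathrm{Re}\sum_je_j^*[N_j(\psi)-N_j(\Phi)]$. The intra-pulse terms are nonnegative, because $|\psi|^2\psi$ is the gradient of a convex function. The inter-pulse terms consist of $|e_1e_2|^2$, cubic terms bounded by $C|e_1e_2||e|$, and quadratic terms bounded by $C|e|^2$. Young's inequality therefore gives

$$
\frac d{d\zeta}\|e\|^2+\kappa\|e_1e_2\|^2\le C\kappa\|e\|^2+2\|\mathcal R\|\,\|e\| .
$$

It follows that $\|e\|\le C\kappa d^{-1/4}$ and $\int_0^{2L}\|e_1e_2\|^2d\zeta\le C\kappa d^{-1/2}$.

Every term on the right of

$$
\psi_1\psi_2-\phi_1\phi_2=e_1e_2+\Phi_1e_2+\Phi_2e_1+(\Phi_1\Phi_2-\phi_1\phi_2)
$$

is thus at most $Cd^{-1/4}$ in $L^2(dt\,d\zeta)$, while $\phi_1\phi_2$ is bounded in that norm. Since $D=\kappa\iint|\psi_1\psi_2|^2dt\,d\zeta$, Eq. (19) follows.

*Beams.* Let $\phi$ be the solution without dispersion and diffraction. It is bounded by $a$. The product estimate $\|N(\phi)\|_{H^4}\le C\|\phi\|_\infty^2\|\phi\|_{H^4}$ then bounds its $H^4$ norm on $[0,2L]$.

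The linear flow is unitary on $H^2$, which is an algebra in up to three dimensions. Hence $e=\psi-\phi$ satisfies

$$
\frac{d}{d\zeta}\|e\|_{H^2}\le C\left(d^{-1}+\|e\|_{H^2}+\|e\|_{H^2}^3\right),\qquad e(0)=0 .
$$

For large $d$, the solution therefore exists on the whole interval and $\|e\|_{H^2}\le C/d$. This gives $D=D_0+O(\kappa/d)$.

For $\phi$, the coordinate $\mathbf r$ is only a parameter. Equation (10) holds at each $\mathbf r$ with $B=S=E=0$, and integration over $\mathbf r$ proves Eq. (20).

## REFERENCES

[1] A. Peleg, Q. M. Nguyen, and Y. Chung, Phys. Rev. A **82**, 053830 (2010).

[2] A. Peleg, Q. M. Nguyen, and T. T. Huynh, "Soliton-like behavior in fast two-pulse collisions in weakly perturbed linear physical systems," arXiv:1702.05583.

[3] Q. M. Nguyen, T. T. Huynh, and A. Peleg, "Universality of the amplitude shift in fast two-pulse collisions in weakly perturbed linear physical systems," arXiv:1808.04323.

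[4] Q. M. Nguyen, "Collision-induced amplitude dynamics of pulses in linear waveguides with the generic nonlinear loss," arXiv:1808.02396.

[5] A. Peleg, T. T. Huynh, and Q. M. Nguyen, "Fast two-beam collisions in a linear optical medium with weak cubic loss in spatial dimension higher than 1," arXiv:2102.07438.

[6] A. Peleg and T. T. Huynh, "Strong effects of fast collisions between pulsed optical beams in a linear medium with weak cubic loss," arXiv:2209.09113.

[7] A. Peleg and T. T. Huynh, "Fast two-pulse collisions in linear diffusion-advection systems with weak quadratic loss in spatial dimension 2," arXiv:2211.04303.

[8] C. Li, Y. Nishii, Y. Sagawa, and H. Sunagawa, "Large time asymptotics for a cubic nonlinear Schrödinger system in one space dimension," arXiv:1905.07123.

[9] B. de Rijk and G. Schneider, "Global existence and decay in nonlinearly coupled reaction-diffusion-advection equations with different velocities," arXiv:1906.11073.

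[10] L. M. Frantz and J. S. Nodvik, J. Appl. Phys. **34**, 2346 (1963).

[11] H. Hasimoto, Proc. Japan Acad. **50**, 623 (1974). See also A. Yoshikawa and M. Yamaguti, Publ. RIMS Kyoto Univ. **9**, 577 (1974).

[12] J. Glimm, Commun. Pure Appl. Math. **18**, 697 (1965); F. Planchon and L. Vega, Ann. Sci. Éc. Norm. Supér. **42**, 261 (2009).

[13] Y. Tsutsumi, Funkcial. Ekvac. **30**, 115 (1987); T. Cazenave, *Semilinear Schrödinger Equations* (American Mathematical Society, Providence, 2003).

[14] N. Kita and A. Shimomura, J. Math. Soc. Japan **61**, 39 (2009).
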